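# Matérn Gaussian Process Posteriors on the Cube Are Not Minimax in the Supremum Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether Gaussian process regression with a Matérn prior on $[0,1]^d$ attains the minimax rate over Hölder classes in the supremum norm. The answer is negative in every dimension $d\ge4$, for every Matérn smoothness $\nu$ such that $\nu+d/2$ is an integer. Whatever deterministic amplitude and length scale are used, the posterior distribution and its mean miss the minimax rate by a power of the sample size.

For a fixed prior whose smoothness matches that of the truth, simultaneous credible bands can have coverage tending to zero along a subsequence. If $d>4\nu+10$, the posterior mean can even diverge in the supremum norm, although it is rate optimal in $L_2$.

The loss occurs at the vertices of the cube. We express it through a singular exponent of the polyharmonic operator outside an orthant, estimate that exponent, and derive from it a non-asymptotic lower bound on the bias of kernel ridge regression.

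## 1 Introduction

Rates of posterior contraction are the standard way to assess a nonparametric Bayesian procedure from the frequentist side. One calls $\epsilon_n$ a contraction rate at $f_0$ if the posterior mass outside the ball of radius $M_n\epsilon_n$ around $f_0$ vanishes in probability whenever $M_n\to\infty$. The general theory of Ghosal et al. (2000) is suited to Hellinger-type distances. The supremum norm, which governs confidence bands and the location of extrema, needs other arguments (Giné and Nickl, 2011; Castillo, 2014).

We consider data $\mathbb D_n=\{X_i,Y_i\}_{i=1}^n$ from the model
$$
Y_i=f_0(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2). \tag{1}
$$
The $X_i$ are i.i.d. on $\mathcal X=[0,1]^d$ with density $0<p_-\le p\le p_+<\infty$, the errors are i.i.d. and independent of them, and $\sigma>0$ is known. Over a $\beta$-Hölder ball the minimax rate in the supremum norm is $(\log n/n)^{\beta/(2\beta+d)}$ (Stone, 1982).

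For Matérn priors, $L_2$ rates are well understood (van der Vaart and van Zanten, 2011; Fang and Bhadra, 2023). Optimal contraction of Gaussian process (GP) regression in the supremum norm is described as a long-standing problem by Yang et al. (2017). They settle it for univariate kernels with uniformly bounded eigenfunctions, over classes defined by the eigenexpansion. Yoo and Ghosal (2016) obtain optimal rates for Gaussian spline priors, and Tuo and Zou (2024) treat functions in the reproducing kernel Hilbert space (RKHS).

The closest work is Hou and Li (2026). They prove that kernel ridge regression is $L_2$-optimal over Hölder balls for any kernel whose RKHS is $H^{\beta+d/2}$. For uniform loss they prove optimality of a wavelet kernel, and an optimal population bias for the periodic Matérn kernel. They also construct specially modified kernels, with equivalent RKHS norms, whose population bias is suboptimal. These results leave undecided the Matérn kernel itself on the cube.

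We show that this standard prior is suboptimal. The paper makes three contributions.

The first is a set of lower bounds for the posterior in model (1). When $d\ge4$, no deterministic choice of amplitude and length scale gives the minimax exponent, for any $\beta>0$. For a fixed prior we find a single regression function at which credible bands fail to cover. In high dimension the posterior is inconsistent even when prior and truth have equal smoothness.

The second is an estimate of the exponent $\kappa$ that measures the loss. Exponents of this kind are known to destroy the Miranda–Agmon maximum principle outside sufficiently slender cones when $d\ge4$ (Maz'ya et al., 1983; Maz'ya and Rossmann, 1992). For $d\le3$ that principle holds for polyharmonic functions on Lipschitz domains (Pipher and Verchota, 1995b). The orthant is a fixed cone, so slender-cone asymptotics do not apply. We use explicit test functions to show that $\kappa>0$ for every $d\ge4$.

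The third is a finite-sample bound that transfers the singularity from the differential equation to the estimator. It holds for every sufficiently well spread design.

### 1.1 Notation

Let $\mathcal C=[0,\infty)^d$, $\mathbf e=(1,\dots,1)$ and $x=(x_1,x')$. The unit sphere is $\mathbb S$, and $B_r$ is the ball of radius $r$ about the origin. We write $D^ju$ for the array of all partial derivatives of order $j$, and $\mathcal E(u,v)=\int_{\mathbb R^d}D^mu\cdot D^mv$. The supremum norm on $\mathcal X$ is $\|\cdot\|_\infty$, and $C_1^\beta$ is the unit ball of the Hölder space on $\mathcal X$. The empirical and true laws of the covariates are $P_n$ and $P$. Constants in $\lesssim$ and $\asymp$ depend on $d,m,\beta,\sigma,p_\pm$ and on quantities declared fixed, but never on $n$ or the design.

### 1.2 Organization

Section 2 states the main results. Section 3 describes singular solutions outside the orthant, and Section 4 gives the non-asymptotic analysis of the bias. Proofs are in Section 5.

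## 2 Lower bounds for Matérn posteriors

### 2.1 Preliminary: prior, posterior and the vertex exponent

Throughout, $m>d/2$ is an integer and $\nu=m-d/2$. This is the Markov case of the Matérn family, and it includes $\nu=1/2,3/2,5/2$ when $d$ is odd. The prior is $f\sim\mathrm{GP}(0,\tau^2K_a)$, where
$$
K_a(x,y)=(2\pi)^{-d}\int_{\mathbb R^d}e^{i\xi\cdot(x-y)}(a^2+|\xi|^2)^{-m}\,d\xi .
$$
The amplitude $\tau>0$ and inverse length scale $a>0$ may depend on $n$. The RKHS of $K_a$ is $\mathbb H=H^m(\mathbb R^d)$, with
$$
\langle u,v\rangle_{\mathbb H}=\sum_{j=0}^m\binom mj a^{2(m-j)}\int D^ju\cdot D^jv .
$$
Put
$$
h=\Big(\frac{\sigma^2}{n\tau^2}\Big)^{1/(2m)},\qquad t=(1+a)h,\qquad A(u,v)=\langle u,v\rangle_{\mathbb H}+h^{-2m}P_n(uv).
$$

The posterior $\Pi_n(\cdot\mid\mathbb D_n)$ is Gaussian. Its covariance is $\tau^2$ times the reproducing kernel of $(\mathbb H,A)$. Its mean $\hat f_n$ is the kernel ridge regression estimator with penalty $h^{2m}\|\cdot\|_{\mathbb H}^2$. Given the design, $\hat f_n$ is Gaussian with mean $Sf_0$, where the noise-free fit $Sf\in\mathbb H$ is defined by
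$$
A(Sf,\psi)=h^{-2m}P_n(f\psi)\qquad\text{for all }\psi\in\mathbb H. \tag{2}
$$

Outside the cube, $Sf$ solves $(a^2-\Delta)^mu=0$. This leads to the following definition. A *Dirichlet solution* in an open set $O$ is a function $u\in H^m_{\rm loc}(O)$ that vanishes on $O\cap\mathcal C$ and satisfies $\Delta^mu=0$ in $O\setminus\mathcal C$. Let $\gamma=\gamma(d,m)$ be the least $z\ge0$ for which some nonzero Dirichlet solution in $\mathbb R^d\setminus\{0\}$ is homogeneous of degree $\nu+z$. Lemma 3.1 shows that it exists. Define
$$
\kappa=\kappa(d,m)=\frac d2-1-\gamma(d,m).
$$

**Theorem 2.1.** *Let $d\ge2$.*

1. *$\kappa(k,m)\le\kappa(d,m)\le(d-3)/2$ for $2\le k\le d$.*
2. *$\kappa(d,m)>0$ whenever $d\ge4$.*
3. *$\kappa(d,m)>d/2-2$ if $m>3d/2-1$. For fixed $d$, $\kappa(d,m)\to(d-3)/2$ as $m\to\infty$.*
4. *$\kappa(d,m)>\nu$ if $d>4\nu+10$.*

### 2.2 Main result on arbitrary tuning

**Theorem 2.2.** *Let $d\ge4$ and $\beta>0$, and let $\tau=\tau_n$ and $a=a_n$ be any deterministic positive sequences. Put*
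$$
b=\frac{2m}{2m+\kappa}\,\beta .
$$
*If $a_n$ is bounded, one may instead put $b=\max(\beta-\kappa,0)$. For every $q>b/(2b+d)$ there are $f_n\in C_1^\beta$ such that, under $f_0=f_n$,*
$$
\mathbb P\big(\|\hat f_n-f_n\|_\infty\ge n^{-q}\big)\to1,\qquad
\Pi_n\big(\|f-f_n\|_\infty\le n^{-q}\mid\mathbb D_n\big)\to0\ \text{ in probability.}
$$

Since $b<\beta$, one can take $q<\beta/(2\beta+d)$, so the minimax rate is missed by a power of $n$. If $\beta\le\kappa$ and the length scale is fixed, no amplitude gives any polynomial rate over $C_1^\beta$.

### 2.3 Application to a fixed prior

For $\alpha\in(0,1)$, let $R_n$ be the $(1-\alpha)$-quantile of $\|f-\hat f_n\|_\infty$ under the posterior. The usual credible band is $\{f:\|f-\hat f_n\|_\infty\le R_n\}$.

**Theorem 2.3.** *Let $d\ge4$, and fix $\tau$, $a$ and $\alpha$. Let $\beta>0$ and $\beta-\kappa<s<\nu$, and put $\epsilon_n=n^{-s/(2\nu+d)}$. There are $f_0\in C_1^\beta$ and a subsequence along which*
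$$
\mathbb P\big(\|\hat f_n-f_0\|_\infty\ge\epsilon_n\big)\to1,\qquad
\Pi_n\big(\|f-f_0\|_\infty\le\epsilon_n\mid\mathbb D_n\big)\to0\ \text{ in probability.}
$$
*Moreover, $R_n=O_P(n^{-\nu/(2\nu+d)}\sqrt{\log n})$. Hence the coverage of the credible band tends to zero along this subsequence, even if $R_n$ is multiplied by a power of $\log n$.*

Taking $\beta=\nu$ and $s<0$, Theorem 2.1(4) gives the following.

**Corollary 2.4.** *If $d>4\nu+10$, then for every fixed Matérn prior of smoothness $\nu$ there is $f_0\in C_1^\nu$ such that $\|\hat f_n-f_0\|_\infty\to\infty$ in probability along a subsequence. The posterior is inconsistent at $f_0$ in the supremum norm.*

*Remark.* The corollary applies to the exponential kernel in odd dimensions $d\ge13$, and to $\nu=3/2$ in odd dimensions $d\ge17$. The same estimator has the optimal $L_2$ rate $n^{-\nu/(2\nu+d)}$ over $C_1^\nu$ (Hou and Li, 2026). Theorem 2.3 also shows that undersmoothing by less than $\kappa$ does not restore coverage.

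*Remark.* We do not treat non-integer $m$ or data-driven hyperparameters, and we do not claim that the lower bounds are attained. For $d\le3$ we have $\kappa\le0$, and our construction gives no loss.

## 3 Singular solutions outside the orthant

We use the separation of variables of Kondrat'ev (1967). Let $\Lambda=(-\Delta_{\mathbb S}+(d/2-1)^2)^{1/2}$. On spherical harmonics of degree $k$ it acts as multiplication by $\Lambda_k=k+d/2-1$. Put $c_j=m-1-2j$ and $r=|x|$. Applying the polar form of the Laplacian $m$ times gives
$$
(-\Delta)^m(r^{\nu+z}U)=r^{\nu+z-2m}L(z)U,
$$
where
$$
L(z)=\prod_{j=0}^{m-1}\{\Lambda^2-(c_j+z)^2\}=\prod_{j=0}^{m-1}\{(\Lambda-c_j)^2-z^2\}. \tag{3}
$$
The two products agree because the set $\{c_j\}$ is symmetric. In particular $L(-z)=L(z)$.

Let $V=\{U\in H^m(\mathbb S):U=0\text{ on }\mathcal C\cap\mathbb S\}$. We regard $L(z)$ as a map from $V$ to its dual and set $Q_z(U)=\langle L(z)U,U\rangle$. For $U,\Psi\in V$ and $\phi\in C_c^\infty(0,\infty)$,
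$$
\mathcal E\big(r^{\nu+z}U,\ \phi(r)r^{\nu-z}\Psi\big)=\langle L(z)U,\Psi\rangle\int_0^\infty\phi(r)\frac{dr}r. \tag{4}
$$

Suppose $\psi\in H^m$ has compact support and vanishes on $\mathcal C$. Translating along $\mathbf e$ and mollifying, we can approximate it by smooth functions supported off $\mathcal C$. Hence
$$
\mathcal E(u,\psi)=0\quad\text{if, near }\operatorname{supp}\psi,\ u\in H^m\text{ and }\Delta^mu=0\text{ off }\mathcal C. \tag{5}
$$
By (4) and (5), $r^{\nu+z}U$ is a Dirichlet solution in $\mathbb R^d\setminus\{0\}$ exactly when $U\in\ker L(z)$.

**Lemma 3.1.** *The operator $L(z)$ is Fredholm of index zero, and is invertible outside a discrete subset of $\mathbb C$. The exponent $\gamma$ exists and satisfies $\gamma\ge1/2$. If $z>0$ and $U\in V\setminus\{0\}$, then $Q_z(U)\le0$ implies $\gamma\le z$, and $Q_z(U)<0$ implies $\gamma<z$.*

The variational principle and the bound $\gamma\ge1/2$ belong to the theory of Kozlov and Maz'ya; see Kozlov et al. (2001). We include a short proof.

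Define the scaled function and norm
$$
u_r(x)=r^{-\nu}u(rx),\qquad N(u,r)=\|u_r\|_{H^m(B_1)}=\Big(\sum_{j\le m}r^{2(j-m)}\|D^ju\|^2_{L^2(B_r)}\Big)^{1/2}.
$$
Call $\delta>0$ *admissible* if $L(\delta+i\xi)$ is invertible for all real $\xi$. By Lemma 3.1, all but countably many $\delta$ are admissible.

**Lemma 3.2.** *Let $\delta$ be admissible. If $w$ is a Dirichlet solution in $\mathbb R^d$ and $N(w,2^i)\le2^{i\delta}$ for all $i\in\mathbb Z$, then $w=0$.*

The next result says that the singularity can be excited by a function that vanishes to order $m-1$ on a face. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-1/2,1/2]$.

**Proposition 3.3.** *Let $d\ge4$. There are a Dirichlet solution $u_*$ in $\mathbb R^d\setminus\{0\}$, homogeneous of degree $\nu-\gamma$, and $\chi\in C_c^\infty((0,\infty)^{d-1})$, supported in $\{|x'|>1\}$, such that*
$$
v_0(x)=\chi(x')\,x_1^{m-1}\zeta(x_1)\qquad\text{satisfies}\qquad\mathcal E(u_*,v_0)\ne0 .
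$$

## 4 Non-asymptotic analysis of the bias

Let $d\ge4$. We work with the equivalent-kernel norm
$$
\|u\|_h^2=\|u\|_{\mathbb H}^2+h^{-2m}\|u\|^2_{L^2(\mathcal X)} .
$$
Call the design *$\eta$-regular* if
$$
h^{-2m}|(P_n-P)(uv)|\le\eta\|u\|_h\|v\|_h\qquad\text{for all }u,v\in\mathbb H .
$$
Call it *regular* if this holds with $\eta=p_-/2$. All values of $\eta$ below are at most $p_-/2$. For a regular design $A(u,u)\asymp\|u\|_h^2$. Since (2) gives $A(Sv-v,\psi)=-\langle v,\psi\rangle_{\mathbb H}$ for $v\in\mathbb H$, we then have
$$
\|Sv-v\|_h\lesssim\|v\|_{\mathbb H},\qquad \|Sf\|_h\lesssim h^{-m}\|f\|_\infty . \tag{6}
$$

**Lemma 4.1.** *Let $h\le1$. For $u\in\mathbb H$, $j\le m$ and $x,y\in\mathcal X$,*
$$
\|D^ju\|_{L^2(\mathcal X)}\lesssim h^{m-j}\|u\|_h,\qquad\|u\|_\infty\lesssim h^\nu\|u\|_h,\qquad|u(x)-u(y)|\lesssim h^\nu\Big(\frac{|x-y|}h\Big)^{1/4}\|u\|_h .
$$
*If $nh^d/\log n\to\infty$, then for each $\eta>0$ the design is $\eta$-regular with probability tending to one.*

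### 4.1 Error of the noise-free fit near a vertex

For $\rho\in(0,1)$, put
$$
r_0=\frac\rho{1+a},\qquad v=r_0^\nu v_0(\cdot/r_0). \tag{7}
$$
We take $\rho$ small enough that $v$ is supported in $B_{1/2}$. Note that $v=0$ on $B_{r_0}$ and $\|v\|_{\mathbb H}\lesssim1$.

**Proposition 4.2.** *Fix $\delta>\gamma$. There are positive constants $\rho,\epsilon,c,C_0$ such that, if $t\le\epsilon$ and the design is $\epsilon$-regular,*
$$
\|Sv\|_{L^2(\mathcal X\cap B_{C_0h})}\ge c\,h^mt^\delta .
$$

In contrast, a function supported away from the boundary has almost no effect at the vertex.

**Proposition 4.3.** *Fix $M\in\mathbb N$. Suppose that the design is regular, $t\le1$ and $h\le\ell\le1/4$. If $w\in\mathbb H$ is supported in $[\ell,1-\ell]^d$, then*
$$
\|Sw\|_{L^2(\mathcal X\cap B_{\ell/2})}\lesssim h^m(h/\ell)^M\|w\|_{\mathbb H}.
$$

### 4.2 Lower bound over Hölder balls

We may therefore discard all of $v$ except a thin layer along one face, without changing the error at the vertex. The layer has a small Hölder norm, and this is the source of the loss.

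**Theorem 4.4.** *Fix $\beta>0$ and $\kappa'<\kappa$. There are $\epsilon,c>0$ with the following property. If $t\le\epsilon$, there is a smooth $f\in C_1^\beta$, depending only on $h$ and $a$, such that for every $\epsilon$-regular design*
$$
\|Sf-f\|_\infty\ge c\,h^\beta t^{-\kappa'} .
$$

*Remark.* For fixed $a$ and $\beta\le m$, mollification together with (6) and Lemma 4.1 gives the upper bound $\|Sf-f\|_\infty\lesssim h^{\beta-d/2}$ on $C_1^\beta$. By Theorem 2.1(3), for large $m$ this crude exponent can be improved by at most $3/2+o(1)$.

## 5 Proofs

### 5.1 Proofs of theorems in Section 2

**Proof of Theorem 2.1.**

*Part 1.* The upper bound restates $\gamma\ge1/2$. Take a nonzero Dirichlet solution on $\mathbb R^k$ of degree $m-k/2+\gamma(k,m)$, and regard it as a function $u$ on $\mathbb R^d$. Then $u\in H^m_{\rm loc}(\mathbb R^d)$, and it has degree $\nu+z$ with $z=\gamma(k,m)+(d-k)/2$. It vanishes on $[0,\infty)^k\times\mathbb R^{d-k}\supset\mathcal C$ and is polyharmonic off this larger cone. Statement (5) holds for the larger cone too, so (4) gives $Q_z(u|_{\mathbb S})=0$. Hence $\gamma(d,m)\le z$, which is the claim.

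*Part 2.* By Part 1 and Lemma 3.1, it suffices to find $U\in V$ with $Q_1(U)<0$ when $d=4$ and $m\ge3$. In any dimension, (3) gives
$$
L(1)=(\Lambda^2-m^2)\,T(\Lambda)^2,\qquad T(x)=\prod_{j=0}^{m-2}(x-m+2+2j). \tag{8}
$$

Let $\theta$ be the angle from $-\mathbf e/2\in\mathbb S$. On $\mathcal C\cap\mathbb S$ we have $x\cdot\mathbf e\ge1$, so $\theta\ge\theta_0:=2\pi/3$. Take $U=Z(\theta)/\sin\theta$, where $Z\in H^m(\mathbb R)$ is odd and supported in $[-\theta_0,\theta_0]$. The functions $\sin(l\theta)/\sin\theta$ are orthogonal, have equal norms, and are eigenfunctions of $\Lambda$ with eigenvalue $l$. So $U\in V$, and $Q_1(U)$ is a positive multiple of
$$
\int_{-\theta_0}^{\theta_0}\big(|W'|^2-m^2|W|^2\big),\qquad W=T(-i\,d/d\theta)Z .
$$

Conversely, let $W\in H_0^1(-\theta_0,\theta_0)$ be real with $W(-\theta)=(-1)^mW(\theta)$, and suppose its Fourier transform vanishes at the zeros of $T$. By the Paley–Wiener theorem, $W$ arises from such a $Z$, which is real up to a constant factor. Given the parity, this vanishing imposes $\lfloor m/2\rfloor$ linear conditions.

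The Dirichlet modes $\sin\{\frac{3l}4(\theta+\theta_0)\}$ with $1\le l\le m+1$ and $l\equiv m+1\pmod 2$ have the required parity. There are $\lfloor m/2\rfloor+1$ of them, so some nonzero combination $W$ meets the conditions. It satisfies
$$
\int|W'|^2\le\Big(\frac{3(m+1)}4\Big)^2\int|W|^2\le m^2\int|W|^2 .
$$
Equality throughout would force $m=3$ and $W\propto\sin3\theta$. This function violates the conditions, because $\int_{-\theta_0}^{\theta_0}\sin3\theta\sin\theta\,d\theta=-3\sqrt3/8$. Hence $Q_1(U)<0$.

*Part 3.* Let $F=|x_1\cdots x_d|$ on $(-\mathcal C)\cap\mathbb S$ and $F=0$ elsewhere on $\mathbb S$. Let $F_k$ be its component of degree $k$. On its support, $F$ agrees up to sign with a harmonic of degree $d$ that vanishes on the boundary. Also, $F$ and $F(-\,\cdot)$ have disjoint supports. Therefore
$$
\sum_k\Lambda_k^2\|F_k\|^2=\Big(\frac{3d}2-1\Big)^2\|F\|^2,\qquad\sum_k(-1)^k\|F_k\|^2=\sum_k(-1)^k\Lambda_k^2\|F_k\|^2=0. \tag{9}
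$$

For $l\ge1$ define
$$
\Phi_l(x)=\frac{\sin\{\pi(x-l+1)/2\}}{\prod_{j=0}^{l-1}(x-l+1+2j)} .
$$
This function is even, entire of exponential type $\pi/2$, and $O(|x|^{-l})$ on the real line. Thus $\Phi_l(\Lambda)$ is a superposition of the wave operators $\cos(s\Lambda)$ with $0\le s\le\pi/2$. By finite propagation speed, it enlarges supports by at most $\pi/2$ (Cheeger et al., 1982). Interior points of $\mathcal C\cap\mathbb S$ are farther than $\pi/2$ from the support of $F$. Since $F\in H^1(\mathbb S)$, both $\Phi_{m-1}(\Lambda)F$ and $\Phi_m(\Lambda)F$ belong to $V$.

The denominator of $\Phi_{m-1}$ is $T$. By (8) and (9),
$$
Q_1\big(\Phi_{m-1}(\Lambda)F\big)=\sum_k(\Lambda_k^2-m^2)\frac{1+(-1)^k\cos\pi\nu}2\|F_k\|^2=\frac12\Big\{\Big(\frac{3d}2-1\Big)^2-m^2\Big\}\|F\|^2 .
$$
So $\gamma<1$ when $m>3d/2-1$, which is the first assertion.

Now fix $z\in(1/2,1]$. We have $Q_z(\Phi_m(\Lambda)F)=\sum_kM_m(\Lambda_k)\|F_k\|^2$, where
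$$
M_m(x)=\sin^2\frac{\pi(x-c_0)}2\prod_{j=0}^{m-1}\Big(1-\frac{z^2}{(x-c_j)^2}\Big).
$$
At most one $j$ has $|x-c_j|<1$, and all other factors lie in $[0,1]$. It follows that $|M_m|\le\pi^2/4$. Extending the product to all $j\in\mathbb Z$ and using the product formula for the sine, we get, for each $k$,
$$
M_m(\Lambda_k)-\tfrac12\{\cos\pi z-(-1)^k\cos\pi\nu\}\to0\qquad(m\to\infty).
$$
By dominated convergence and (9), $Q_z(\Phi_m(\Lambda)F)\to\frac12\cos(\pi z)\|F\|^2<0$. Hence $\gamma\to1/2$.

*Part 4.* Let $k=2\nu+4$. Then $k\le d$ and $m>3\nu+5=3k/2-1$. Parts 1 and 3 give $\kappa(d,m)\ge\kappa(k,m)>\nu$. ∎

**Proof of Theorem 2.2.** Choose $b'>b$ with $q'=b'/(2b'+d)<q$. Put $h_*=n^{-1/(2b'+d)}$, so that $h_*^{b'}=(nh_*^d)^{-1/2}=n^{-q'}$. By Lemma 5.1, it suffices to find $f_n\in C_1^\beta$ such that, with probability tending to one, either the bias $\|Sf_n-f_n\|_\infty$ or the error $\|\hat f_n-f_n\|_\infty$ is at least $cn^{-q'}$. Each $n$ falls into one of three cases.

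*Case 1: $t^{2m}\ge n^{-q'}$.* Let $f_n=f$ be a fixed nonzero smooth function in $C_1^\beta$, compactly supported in $(0,1)^d$. Taking $\psi=f$ in (2) gives
$$
\|f\|^2_{\mathbb H}=h^{-2m}P_n\{(f-Sf)f\}+\int(f-Sf)(a^2-\Delta)^mf\lesssim\{h^{-2m}+(1+a)^{2m}\}\|Sf-f\|_\infty .
$$
The left side is of order $(1+a)^{2m}$. So the bias is at least a constant times $\min(1,t^{2m})\ge n^{-q'}$.

*Case 2: $t^{2m}<n^{-q'}$ and $h\le h_*$.* Let $f_n=0$. Divide $\mathcal X$ into $I$ cubes of side $\ell\asymp Mh_*$, where $M$ is a large constant. Place in each cube a rescaled copy $\psi_i$ of a fixed bump function. Then $h^{2m}\|\psi_i\|_{\mathbb H}^2\lesssim(M^{-1}+t)^{2m}\ell^d$. By Chernoff's bound, with probability tending to one, $P_n(\psi_i^2)\gtrsim\ell^d$ for all $i$.

The supports are disjoint, so for $M$ and $n$ large we have $P_n(u^2)\ge h^{2m}\|u\|^2_{\mathbb H}$ on the span of the $\psi_i$. By the min–max principle, the kernel matrix $\mathbf K=(K_a(X_i,X_j))$ has $I$ eigenvalues at least $nh^{2m}$. The smoothing matrix $\mathbf K(\mathbf K+nh^{2m}\mathbf I_n)^{-1}$ therefore has $I$ eigenvalues at least $1/2$. So $\|\hat f_n\|_\infty^2\ge P_n(\hat f_n^2)$ dominates $\sigma^2/(4n)$ times a chi-squared variable with $I$ degrees of freedom. Finally, $I\to\infty$ and $I/n\asymp n^{-2q'}$.

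*Case 3: $t^{2m}<n^{-q'}$ and $h>h_*$.* Here $t\to0$ and $nh^d/\log n\to\infty$, so Lemma 4.1 and Theorem 4.4 apply. Choose $\kappa'\in(0,\kappa)$ with $\beta\le b'\{1+\kappa'/(2m)\}$. The bias is at least a constant times
$$
h^\beta t^{-\kappa'}\ge h_*^{\beta-b'\kappa'/(2m)}\ge h_*^{b'} .
$$
If $a_n$ is bounded and $b=\max(\beta-\kappa,0)$, choose $\kappa'$ with $\beta-\kappa'\le b'$ instead. Then $t\asymp h$, and the bias is at least a constant times $h^{\beta-\kappa'}\ge h_*^{b'}$. ∎

**Proof of Theorem 2.3.** Now $t\asymp h=h_n\asymp n^{-1/(2\nu+d)}$. Fix $\beta-\kappa<s_1<s_2<s$. By Theorem 4.4, for large $n$ there are smooth $f_n\in C_1^\beta$ with bias at least $h_n^{s_1}$ for all $\epsilon$-regular designs. Such designs have probability tending to one.

We construct $f_0=\sum_kw_kf_{n_k}$ inductively, starting from $w_1=1/2$. Given $w_k$, let $F_k\in\mathbb H$ extend $\sum_{j<k}w_jf_{n_j}$. Choose $n_k>n_{k-1}$ so large that, with $h=h_{n_k}$,
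$$
w_kh^{s_1}-Ch^\nu(1+\|F_k\|_{\mathbb H})\ge h^{s_2},
$$
where $C$ is the constant in the next paragraph. Then put $w_{k+1}=\min(w_k/2,h^m)$. The weights sum to at most one, so $f_0\in C_1^\beta$.

At sample size $n_k$, (6) and Lemma 4.1 bound the bias of $F_k$ by $Ch^\nu\|F_k\|_{\mathbb H}$. The tail $\sum_{j>k}w_jf_{n_j}$ is at most $2h^m$ in absolute value, so the same estimates bound its bias by $Ch^\nu$. Hence $\|Sf_0-f_0\|_\infty\ge h^{s_2}$ for $\epsilon$-regular designs, and Lemma 5.1 gives the two limits.

For $R_n$ we follow Yang et al. (2017) and Liu and Li (2020), who control the posterior covariance through the equivalent kernel and then apply an entropy bound. The posterior variance of a bounded linear functional $\lambda$ is $\tau^2\sup_u\lambda(u)^2/A(u,u)$. For a regular design, Lemma 4.1 gives
$$
\operatorname{Var}\{f(x)\mid\mathbb D_n\}\lesssim h^{2\nu},\qquad\operatorname{Var}\{f(x)-f(y)\mid\mathbb D_n\}\lesssim h^{2\nu}(|x-y|/h)^{1/2}.
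$$
Dudley's bound gives $\mathbb E(\|f-\hat f_n\|_\infty\mid\mathbb D_n)\lesssim h^\nu\sqrt{\log n}$, and Markov's inequality bounds $R_n$. The coverage statement follows because $s<\nu$. ∎

### 5.2 Proofs in Section 3

**Proof of Lemma 3.1.** By (3), $L(z)$ is a monic polynomial of degree $m$ in $\Lambda^2$. It is therefore a compact perturbation of the coercive operator $(1+\Lambda^2)^m$, and so is Fredholm of index zero. We have $Q_0\ge0$, with equality only for finite sums of spherical harmonics. Such sums are analytic, so they cannot lie in $V\setminus\{0\}$. Thus $L(0)$ is invertible, and the analytic Fredholm theorem gives discreteness.

For real $z$, the minimum $\mu(z)$ of $Q_z$ over $\{U\in V:\|U\|_{L^2}=1\}$ is attained and is continuous in $z$. We have $\mu(0)>0$. The function $\max(-x_1,0)^m$ vanishes on the half-space $\{x_1\ge0\}$ and is polyharmonic off it. By (4), and (5) for the half-space, $\mu(d/2)\le0$. At the first positive zero of $\mu$ the minimizer lies in $\ker L(z)$, and before that zero the kernel is trivial. So this zero is $\gamma$, and the variational statements follow.

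It remains to show that $\gamma\ge1/2$. We use translations, as in Savaré (1998). Let $u$ be a nonzero Dirichlet solution of degree $\nu+\gamma$. Since $\gamma>0$, we have $u\in H^m_{\rm loc}(\mathbb R^d)$ and $\|D^ju\|_{L^2(B_R)}\lesssim R^{m-j+\gamma}$. Let $\phi$ be a cutoff between $B_R$ and $B_{2R}$. Put $g=\phi u$ and $\psi=g-g(\cdot+\mathbf e)$; both vanish on $\mathcal C$. By translation invariance and (5),
$$
\mathcal E(\psi,\psi)=2\mathcal E(g,\psi)=2\{\mathcal E(\phi u,\psi)-\mathcal E(u,\phi\psi)\}.
$$
The right side is a sum of terms $\int D^i\phi\,D^ju\,D^k\psi$ with $i\ge1$, $i+j+k=2m$ and $j,k\le m$. If $k<m$, use $\|D^k\psi\|_{L^2}\lesssim\|D^{k+1}g\|_{L^2}$. If $k=m$, then $j<m$, and we move the difference onto $D^i\phi\,D^ju$. Either way the term is $O(R^{2\gamma-1})$.

If $\gamma<1/2$, letting $R\to\infty$ shows that $u(\cdot+\mathbf e)-u$ is a polynomial. It vanishes on $\mathcal C$, so it is zero. Then $u(x)=u(x+k\mathbf e)=0$ for large $k$, a contradiction. ∎

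**Proof of Lemma 3.2.** Put $\omega(y,\theta)=e^{-(\nu+\delta)y}w(e^y\theta)$. It is bounded in $L^2((y,y+1);V)$ uniformly in $y$, so it is a tempered distribution with values in $V$. By (3) and (5), $L(\delta+\partial_y)\omega=0$. Taking Fourier transforms gives $L(\delta+i\xi)\hat\omega=0$. The inverse of $L(\delta+i\xi)$ exists and is smooth in $\xi$, so $\hat\omega$ vanishes on every bounded interval. ∎

**Proof of Proposition 3.3.** The idea of differentiating a homogeneous solution along a direction in the cone is taken from Kozlov et al. (2001).

Let $U\in\ker L(\gamma)\setminus\{0\}$ and $u=r^{\nu+\gamma}U$. By boundary regularity, $u$ is smooth up to each open face $\Gamma_i=\{x_i=0,\ x_j>0\text{ for }j\ne i\}$ from the side $x_i<0$. Its derivatives of order less than $m$ vanish there. Let $\operatorname{ord}U$ be the least $j$ such that $\partial_i^ju\not\equiv0$ on some $\Gamma_i$. It is less than $2m$, since otherwise $u$ would be polyharmonic across a face and would vanish by analyticity. Choose $U$ with least order. We claim that this order is $m$.

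Suppose not. Then $D^mu$ vanishes on all open faces. Write $w=\mathbf e\cdot\nabla u=r^{\nu+\gamma-1}W$. The function $W\in H^{m-1}(\mathbb S)$ vanishes on $\mathcal C$. It is not zero, since otherwise $u$ would be constant along lines that enter $\mathcal C$. We show that $W\in\ker L(\gamma-1)$.

Let $F\in C_c^\infty(\mathbb S\setminus\mathcal C)$ be orthogonal to $\ker L(\gamma-1)$. By the Fredholm alternative, $L(1-\gamma)\Psi=F$ for some $\Psi\in V$. Put $\psi=r^{\nu+1-\gamma}\Psi$. It is a Dirichlet solution near every point of $\partial\mathcal C\setminus\{0\}$.

Let $\phi$ be a radial cutoff that equals one on $\{1\le r\le R\}$, is supported in $\{1/2\le r\le2R\}$, and has transitions that are dilates of fixed profiles. The difference quotient $w_s=\{u(\cdot+s\mathbf e)-u\}/s$ vanishes on $\mathcal C$ for $s>0$. Therefore
$$
\mathcal E(\psi,\phi w_s)=\int r^{\nu+1-\gamma-2m}F\,\phi w_s\,dx\ \longrightarrow\ \langle F,W\rangle\int_0^\infty\phi(r)\frac{dr}r\qquad(s\downarrow0). \tag{10}
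$$

The difference $\mathcal E(\psi,\phi w_s)-\mathcal E(\phi\psi,w_s)$ is a sum of terms $\int D^i\phi\,D^j\psi\,D^kw_s$ with $i\ge1$, $i+j+k=2m$ and $j,k\le m$. When $k=m$, we integrate by parts once. Since $w_s\to w$ in $H^{m-1}$ on the support of $\phi$, the difference converges to a sum of integrals over the two transition annuli. By homogeneity, this limit does not depend on $R$.

Next put $g=\phi\psi$. By (5), $\mathcal E(g,u)=0$, so $\mathcal E(g,w_s)=s^{-1}\mathcal E(u,g(\cdot-s\mathbf e))$. Let $\vartheta_s$ equal one on $\mathcal C$, be supported in $\mathcal C-s\mathbf e$, and satisfy $|D^j\vartheta_s|\lesssim s^{-j}$. A product of one-dimensional cutoffs will do. By (5) again, we may replace $g(\cdot-s\mathbf e)$ by $\vartheta_s\,g(\cdot-s\mathbf e)$. The Poincaré inequality along $\mathbf e$ then gives, for a fixed compact annulus $O$,
$$
|\mathcal E(g,w_s)|\lesssim s^{-1}\|D^mu\|_{L^2(O\cap(\mathcal C-s\mathbf e))}\,\|D^m\psi\|_{L^2(O\cap(\mathcal C-2s\mathbf e))}.
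$$
By Lemma 5.2 the two norms are $o(\sqrt s)$ and $O(\sqrt s)$, so $\mathcal E(g,w_s)\to0$.

Thus the limit in (10) does not depend on $R$, which forces $\langle F,W\rangle=0$. As $\ker L(\gamma-1)$ is finite-dimensional and $F$ was any test function orthogonal to it, $W$ belongs to this kernel.

The minimality of $\gamma$ now gives $|\gamma-1|\ge\gamma$. With $\gamma\ge1/2$, this means $\gamma=1/2$ and $W\in\ker L(\gamma)$. On $\Gamma_i$ we have $\partial_i^{j-1}w=\partial_i^ju$ for $1\le j\le\operatorname{ord}U$. So $\operatorname{ord}W=\operatorname{ord}U-1$, contradicting the choice of $U$. This proves the claim.

After permuting coordinates, $\partial_1^mu\not\equiv0$ on $\Gamma_1$. The same holds for $u_*=r^{\nu-\gamma}U$, which is a Dirichlet solution because $L$ is even. Integration by parts over $\{x_1<0\}$ gives
$$
\mathcal E(u_*,v_0)=(m-1)!\int\chi(x')\,\partial_1^mu_*(0^-,x')\,dx' .
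$$
This is nonzero for a suitable $\chi$. By homogeneity, $\chi$ may be supported in $\{|x'|>1\}$. ∎

### 5.3 Proofs in Section 4

**Proof of Lemma 4.1.** Divide $\mathcal X$ into congruent cubes $G$ of side between $h/2$ and $h$. Put $[u]_G^2=\|D^mu\|^2_{L^2(G)}+h^{-2m}\|u\|^2_{L^2(G)}$, so that $\sum_G[u]_G^2\le\|u\|_h^2$. Since $\nu\ge1/2$, the rescaled Sobolev inequalities give the three bounds on each $G$, with $[u]_G$ in place of $\|u\|_h$. The bounds on $\mathcal X$ follow.

Split each $G$ into $M^d$ congruent subcubes $G'$. By Chernoff's bound, with probability tending to one, $|P_n(G')-P(G')|\le P(G')/M$ for all of them. Replacing $uv$ on each subcube by its central value gives
$$
|(P_n-P)(uv1_G)|\lesssim M^{-1/4}h^{2\nu+d}[u]_G[v]_G .
$$
Now sum over $G$, note that $2\nu+d=2m$, and take $M$ large. ∎

**Proof of Proposition 4.2.** Decreasing $\delta$ if necessary, assume that it is admissible. Let $J$ be as in Lemma 5.3, and put $u=Sv$. By (2), $u$ is free in $B_{r_0}$ in the sense of Section 5.4. By (6), $\|u-v\|_h\lesssim1$. The Poincaré inequality gives $N(w,r)\lesssim\|D^mw\|_{L^2(B_r)}+r^{-m}\|w\|_{L^2(\mathcal C\cap B_r)}$ for any $w$. Hence
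$$
N(u-v,r)\le C_1\qquad(h\le r\le1), \tag{11}
$$
with $C_1$ independent of $\rho$. In particular $N(u,r_0)\le C_1$.

*Step 1: the singularity is present at fixed scales.* We show that there is $c_1>0$ such that, for each $j\ge0$,
$$
N(u,2^{-j}r_0)\ge c_12^{-j\gamma} \tag{12}
$$
whenever the design is regular and $\rho$ and $h/r_0$ are below a threshold depending on $j$.

Consider any sequence of such problems with $\rho\to0$ and $h/r_0\to0$. By (11), a subsequence of $u_{r_0}$ converges weakly in $H^m_{\rm loc}(\mathbb R^d)$ to some $w$, and $N(w-v_0,R)\le C_1$ for $R\ge1$. Since $\|u-v\|_{L^2(\mathcal X)}\lesssim h^m$, we have $w=v_0$ on $\mathcal C$. There are no design points off $\mathcal C$, and $ar_0\to0$. So (2) and the scaling identity (14) below give $\Delta^mw=0$ off $\mathcal C$.

Let $s\le1$ and let $R$ be large. Let $\phi$ be a cutoff that equals one on $\{s\le|x|\le R\}$ and is supported in $\{s/2\le|x|\le2R\}$. By (5), $\mathcal E(w,\phi u_*)=0$ and $\mathcal E(u_*,\phi(w-v_0))=0$. Hence
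$$
\mathcal E(u_*,v_0)=\mathcal E(u_*,\phi w)-\mathcal E(w,\phi u_*).
$$
Only the two transition annuli contribute to the right side. It is therefore bounded by a constant times $s^{-\gamma}N(w,s)+R^{-\gamma}$. Letting $R\to\infty$ and using Proposition 3.3, we get $N(w,s)\ge2c_1s^\gamma$, where $c_1$ depends only on $u_*$ and $v_0$. Weak lower semicontinuity of the norm now gives (12).

*Step 2: descent to the scale $h$.* Put $\omega_j=2^{j\delta}N(u,2^{-j}r_0)$. For $0\le j\le J$ we have $\omega_j\le C_2:=2^{J(\delta+m)}C_1$. Choose $j_0$ with $c_12^{j_0(\delta-\gamma)}>C_2$, and fix $\rho$ below the threshold for $j_0$. Since $h/r_0=t/\rho$, (12) gives $\omega_{j_0}>C_2$ for small $t$.

Let $j_h$ be the largest integer with $2^{-j_h}r_0\ge h$. For small $t$ we have $j_h\ge j_0$. Let $j_*$ maximize $\omega_j$ over $0\le j\le j_h$. Then $\omega_{j_*}>C_2$, so $j_*>J$. Lemma 5.3(b) excludes $j_*\le j_h-J$. Thus $r=2^{-j_*}r_0$ satisfies
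$$
h\le r\le2^Jh,\qquad N(u,r)\ge C_2(r/r_0)^\delta\gtrsim t^\delta,\qquad N(u,2r)\le2^\delta N(u,r).
$$
Lemma 5.3(c) now gives $\|u\|_{L^2(\mathcal X\cap B_{2r})}=r^m\|u_r\|_{L^2(\mathcal C\cap B_2)}\gtrsim h^mt^\delta$. Take $C_0=2^{J+1}$. ∎

**Proof of Proposition 4.3.** Put $y=Sw-w$ and $\phi_0=1$. Choose smooth functions $\phi_1,\dots,\phi_{2M}$ with the following properties:

- each vanishes near $[\ell,1-\ell]^d$ and equals one outside $(\ell/2,1-\ell/2)^d$;
- $\phi_{i-1}=1$ near the support of $\phi_i$;
- $|D^j\phi_i|\lesssim\ell^{-j}$.

The supports of $w$ and $\phi_i$ are disjoint, so $A(y,\phi_i^2y)=-\langle w,\phi_i^2y\rangle_{\mathbb H}=0$. Thus $A(\phi_iy,\phi_iy)$ is a sum of the commutator terms (15) below. Their integrands are supported in $\mathcal X$, at points near which $y=\phi_{i-1}y$. By Lemma 4.1, a term of order $j$ with $k\ge1$ derivatives on the cutoffs is at most a constant times
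$$
(ah)^{2(m-j)}(h/\ell)^k\|\phi_{i-1}y\|_h^2 .
$$
Hence $\|\phi_iy\|_h^2\lesssim(h/\ell)\|\phi_{i-1}y\|_h^2$. Iterating and using (6) gives $\|\phi_{2M}y\|_h\lesssim(h/\ell)^M\|w\|_{\mathbb H}$. On $\mathcal X\cap B_{\ell/2}$ we have $\phi_{2M}y=Sw$, which finishes the proof. ∎

**Proof of Theorem 4.4.** Choose $\delta>\gamma$ and $\theta\in(0,1)$ with $\delta-\gamma+\theta m\le\kappa-\kappa'$. Take $v$ and $r_0\asymp h/t$ from Proposition 4.2, and put $\ell=ht^{-\theta}$. As $t\to0$, both $h/\ell$ and $\ell/r_0$ tend to zero. For small $t$ define
$$
g=v\,\zeta(x_1/\ell)=r_0^{1-d/2}\chi(x'/r_0)\,x_1^{m-1}\zeta(x_1/\ell),\qquad w=(v-g)1_{\{x_1>0\}} .
$$
On $\mathcal X$ we have $g=v-w$. The function $w$ is smooth, is supported in $[\ell/2,1-\ell/2]^d$, and satisfies $\|w\|_{\mathbb H}\lesssim t^{-m}$.

Apply Proposition 4.3, with $\ell/2$ in place of $\ell$ and with $\theta M\ge m+\delta+1$. This gives $\|Sw\|_{L^2(\mathcal X\cap B_{C_0h})}\lesssim h^mt^{\delta+1}$. Since $g=0$ on $B_{C_0h}$, Proposition 4.2 yields, for small $t$,
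$$
\|Sg-g\|_\infty\gtrsim h^{-d/2}\|Sv-Sw\|_{L^2(\mathcal X\cap B_{C_0h})}\gtrsim h^\nu t^\delta. \tag{13}
$$

For every $j$ we have $\|D^jg\|_\infty\lesssim r_0^{1-d/2}\ell^{m-1-j}$. By interpolation, $\|g\|_{C^\beta}\lesssim r_0^{1-d/2}\ell^{m-1-\beta}$. Put $f=g/\|g\|_{C^\beta}$. Then (13) gives
$$
\|Sf-f\|_\infty\gtrsim h^\nu t^\delta\Big(\frac ht\Big)^{d/2-1}(ht^{-\theta})^{\beta+1-m}=h^\beta\,t^{-\kappa+\delta-\gamma+\theta(m-1-\beta)}\ge h^\beta t^{-\kappa'}.\qquad∎
$$

### 5.4 Auxiliary results and proofs

**Lemma 5.1.** *Let $0<\epsilon\le1/2$. If $\|Sf_0-f_0\|_\infty>0$, then*
$$
\mathbb P\big(\|\hat f_n-f_0\|_\infty\le\epsilon\|Sf_0-f_0\|_\infty\mid X_1,\dots,X_n\big)\le\epsilon .
$$
*If $\|\hat f_n-f_0\|_\infty>0$, then*
$$
\Pi_n\big(\|f-f_0\|_\infty\le\epsilon\|\hat f_n-f_0\|_\infty\mid\mathbb D_n\big)\le\epsilon .
$$

**Proof.** Let $Z$ be normal with mean $\mu\neq0$ and any positive variance. On $[-\epsilon|\mu|,\epsilon|\mu|]$ its density is at most $\{(1-\epsilon)|\mu|\sqrt{2\pi e}\}^{-1}$. Hence $\mathbb P(|Z|\le\epsilon|\mu|)\le\epsilon$, and this also holds for zero variance. Apply this bound at a point where $|Sf_0-f_0|$, respectively $|\hat f_n-f_0|$, is largest. ∎

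The next lemma uses the solvability of the $L^2$ regularity problem (Verchota, 1990; Pipher and Verchota, 1995a), in the following form.

> Let $G\subset\mathbb R^d$ be a bounded Lipschitz domain with connected boundary, and let $\psi\in C_c^\infty(\mathbb R^d)$. The solution $u\in\psi+H_0^m(G)$ of $\Delta^mu=0$ satisfies
> $$\|(D^mu)^*\|_{L^2(\partial G)}\le C\sum_{j\le m}\|D^j\psi\|_{L^2(\partial G)} .$$
> Here $(\cdot)^*$ is the nontangential maximal function of any fixed aperture, and $C$ does not depend on $\psi$.

**Lemma 5.2.** *Let $u$ be a Dirichlet solution near $x_0\in\partial\mathcal C$. For some neighbourhood $O$ of $x_0$,*
$$
\int_{O\cap(\mathcal C-s\mathbf e)}|D^mu|^2=O(s)\qquad(s\downarrow0).
$$
*The integral is $o(s)$ if the exterior limit of $D^mu$ vanishes on the open faces.*

**Proof.** Let $G_0$ be a small open cube centred at $x_0$, and put $G=G_0\setminus\mathcal C$. This domain is star-shaped with respect to a ball, so it is Lipschitz with connected boundary.

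Translating and mollifying $u$ gives $\psi_k\in C_c^\infty(\mathbb R^d)$ that vanish near $\mathcal C$ and converge to $u$ in $H^m$ on a neighbourhood of $x_0$. By Fubini's theorem, we can choose the side of $G_0$ and a subsequence so that $D^j\psi_k$ is bounded in $L^2(\partial G)$ for all $j\le m$. The polyharmonic functions in $\psi_k+H_0^m(G)$ converge to $u$ in $H^m(G)$, and hence smoothly inside $G$. The quoted estimate and Fatou's lemma give $(D^mu)^*\in L^2(\partial G)$.

The layer $(\mathcal C-s\mathbf e)\setminus\mathcal C$ is parametrized, with Jacobian one, by $y-s'\mathbf e$ for $y\in\partial\mathcal C$ and $0<s'\le s$. Near $x_0$, these points approach $y$ nontangentially. Both statements follow by dominated convergence. ∎

For the last lemma, say that $u\in\mathbb H$ is *free in $B_R$* if $A(u,\psi)=0$ for all $\psi\in\mathbb H$ supported in $B_R$. For $\psi^r=r^\nu\psi(\cdot/r)$, a change of variables gives
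$$
A(u,\psi^r)=\sum_{j=0}^m\binom mj(ar)^{2(m-j)}\int D^ju_r\cdot D^j\psi+h^{-2m}P_n(u\psi^r). \tag{14}
$$
For a smooth cutoff $\phi$, the data terms cancel in $A(\phi u,\phi u)-A(u,\phi^2u)$. What remains is a finite linear combination of terms
$$
a^{2(m-j)}\int D^i\phi\,D^{i'}\phi\,D^lu\,D^{l'}u,\qquad i+i'\ge1,\quad i+i'+l+l'=2j,\quad l,l'\le j\le m. \tag{15}
$$
Part (b) below is a three-annulus argument in the manner of Simon (1983).

**Lemma 5.3.** *Fix an admissible $\delta$, let the design be regular, and put $\varrho=1/(1+a)$.*

*(a) If $u$ is free in $B_{2r}$ and $h\le r\le\varrho/2$, then*
$$
N(u,r)^2+(r/h)^{2m}\|u_r\|^2_{L^2(\mathcal C\cap B_1)}\lesssim\|u_r\|_{H^m(B_2)}\|u_r\|_{H^{m-1}(B_2)} .
$$

*(b) There is $J\in\mathbb N$ with the following property. If $u$ is free in $B_{2^Jr}$, $2^Jh\le r\le2^{-J}\varrho$ and $N(u,r)>0$, then*
$$
N(u,r)<\max_{|i|\le J}2^{-i\delta}N(u,2^ir).
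$$

*(c) There are $\epsilon,c>0$ with the following property. Suppose $t\le\epsilon$, the design is $\epsilon$-regular, $u$ is free in $B_{2r}$, $h\le r\le2^Jh$ and $N(u,2r)\le2^\delta N(u,r)$. Then*
$$
\|u_r\|_{L^2(\mathcal C\cap B_2)}\ge cN(u,r).
$$

**Proof.** (a) Let $\phi$ be a cutoff between $B_r$ and $B_{2r}$. Then $A(u,\phi^2u)=0$, so $\|\phi u\|_h^2$ is bounded by the terms (15). After rescaling, each of them is bounded by the right side of (a), because $ar\le1$ and $\min(l,l')<m$. The lower-order part of $N(u,r)^2$ is bounded by the right side trivially.

(b) Suppose there is a counterexample for every $J$, and put $w_J=u_r/N(u,r)$. Then $N(w_J,1)=1$ and $N(w_J,2^i)\le2^{i\delta}$ for $|i|\le J$. A subsequence converges to some $w$, weakly in $H^m_{\rm loc}(\mathbb R^d)$ and strongly in $H^{m-1}_{\rm loc}(\mathbb R^d)$. The limit satisfies $N(w,2^i)\le2^{i\delta}$ for all $i\in\mathbb Z$.

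Part (a) at scale $r$ shows that $w\ne0$. Part (a) at the scales $2^ir$ shows that $w=0$ on $\mathcal C$, since $r/h\to\infty$. Finally, take $\psi\in C_c^\infty(\mathbb R^d\setminus\mathcal C)$ in (14). The data term is zero and $ar\to0$, so $\Delta^mw=0$ off $\mathcal C$. This contradicts Lemma 3.2.

(c) Otherwise there is a sequence of counterexamples with $\epsilon\to0$, $N(u,r)=1$ and $\|u_r\|_{L^2(\mathcal C\cap B_2)}\to0$. A subsequence of $u_r$ converges weakly in $H^m(B_2)$ to some $w$, which vanishes on $\mathcal C\cap B_2$. By (a) and compactness, $w\ne0$.

Let $\psi\in C_c^\infty(B_2)$. Let $\phi$ be a fixed cutoff, supported in $B_2$ and equal to one on the support of $\psi$. By $\epsilon$-regularity,
$$
h^{-2m}|P_n(u\psi^r)|\le p_+(r/h)^{2m}\|u_r\|_{L^2(\mathcal C\cap B_2)}\|\psi\|_{L^2}+\epsilon\|\phi(\cdot/r)u\|_h\|\psi^r\|_h .
$$
The ratio $r/h$ and the last two norms are bounded, so the right side tends to zero. Also $ar\le2^Jt\to0$. Thus (14) gives $\Delta^mw=0$ in all of $B_2$. So $w$ is analytic and vanishes on an open set, which contradicts $w\ne0$. ∎
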